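\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Non-flat tori with Euclidean stable norm\\ in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marques, Neves and Sun asked whether a flat torus of dimension $n\ge4$ has nearby non-flat metrics with the same stable norm on $H_{n-1}$. Such metrics were known for $n=3$. We construct them for every $n\ge 4$ in a H\"older class, with exponent $1/2$ when $n=4,5$. They form a path which starts at the flat metric and along which the volume tends to zero. We prove that the exponent is optimal within the family of metrics that we use. We also construct real-analytic metrics which solve the problem up to an error of any prescribed order. The exact problem for smooth metrics is not settled here.
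\end{abstract}

\section{Introduction}

The stable norm of a Riemannian torus measures the least area needed to represent a homology class. It is the counterpart, for minimal hypersurfaces, of the marked length spectrum. A basic question is whether a flat torus can be recognized from it.

Let $\Lambda\subset\R^n$ be a lattice, let $\T^n=\R^n/\Lambda$, and let $g_0$ be the Euclidean metric, of volume $V_0$. By Poincar\'e duality we identify $H_{n-1}(\T^n,\R)$ with the space of constant covectors. The integer classes then form the dual lattice $\Lambda^*$.

\begin{definition}
Let $g$ be a continuous Riemannian metric on $\T^n$. The \emph{stable norm} of $\alpha\in H_{n-1}(\T^n,\R)$ is
\[
\|\alpha\|_g=\inf\Big\{\sum_i|r_i|\,\mathrm{area}_g(\sigma_i)\Big\},
\]
where $\sum_i r_i\sigma_i$ ranges over the real Lipschitz cycles in the class $\alpha$.
\end{definition}

For the flat metric, $\|\alpha\|_{g_0}=V_0|\alpha|$.

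In dimension two the picture is rigid. Bangert \cite{Ban94} proved that a smooth metric on $\T^2$ whose stable norm is differentiable away from the origin is flat. In higher dimensions, differentiability of the stable norm still gives a foliation by area-minimizing hypersurfaces in every primitive class \cite{AB06,CGN14}. Bangert asked in \cite{BanICM} whether the existence of such foliations forces flatness.

This was recently answered in the negative by Marques--Neves--Sun \cite{MNS26} and by Nguyen \cite{Ngu26}. Both papers also construct non-flat smooth metrics on $\T^3$, arbitrarily close to a flat one, whose stable norm is exactly the flat one. In the other direction, it is proved in \cite{MNS26}, for every $n$, that a smooth metric near $g_0$ with the same stable norm \emph{and} the same volume is isometric to $g_0$.

The case $n\ge4$ without the volume condition is posed as an open problem in \cite[Section 1]{MNS26}: is there a non-flat metric very close to $g_0$ with the same stable norm on $H_{n-1}$? The authors expect that there is, and remark that their ansatz works only for $n=3$.

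Our main result is the following: \emph{for every $n\ge4$ such metrics exist in a H\"older class, and they can be found within that same ansatz.} The metrics in \cite{MNS26} are smooth, so this answers the question only in lower regularity. The smooth case remains undecided by our work.

\subsection{Main results (a technical formulation)}

Fix $n\ge4$ and put $m=n-1$. Choose a primitive element of $\Lambda^*$. After a rotation and a rescaling, which do not affect our statements, it equals $dt$, where $x=(y,t)\in\R^m\times\R$. Thus $t$ is a well defined map $\T^n\to\R/\Z$. We identify quadratic forms with symmetric matrices.

\begin{definition}
Let $t\mapsto B_t$, $t\in\R/\Z$, be a continuous loop of positive definite quadratic forms on $\R^m$. The associated \emph{layered metric} is
\begin{equation}\label{layered}
g=(\det B_t)^{1/m}\big(B_t^{-1}\oplus 1\big).
\end{equation}
\end{definition}

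This is the ansatz of \cite{MNS26}; see also \cite{Ngu26}. It is characterized by $(\det g)\,g^{-1}=B_t\oplus1$. Set
\[
d=\begin{cases}
2,& n=4,5,\\
4,& 6\le n\le9,\\
8,& 10\le n\le 17,\\
n-2,& n\ge18 .
\end{cases}
\]

\begin{theorem}\label{main}
There are $\eps_*\in(0,\infty]$ and a path $g_\eps$, $0\le\eps<\eps_*$, of layered metrics of class $C^{1/d}$, continuous in the $C^{1/d}$ norm and starting at $g_0$, with the following properties.
\begin{enumerate}
\item[(i)] $\|\alpha\|_{g_\eps}=\|\alpha\|_{g_0}$ for all $\alpha\in H_{n-1}(\T^n,\R)$.
\item[(ii)] For every primitive integer class, $\T^n$ is foliated by $g_\eps$-area-minimizing tori of class $C^{1,1/d}$ in that class.
\item[(iii)] $\vol(g_\eps)<V_0$ for $\eps>0$, and $\vol(g_\eps)\to0$ as $\eps\to\eps_*$.
\item[(iv)] For $\eps>0$, the length space $(\T^n,g_\eps)$ is not isometric to a flat torus.
\end{enumerate}
\end{theorem}

We now describe the quadratic forms from which the metrics are built. They are indexed by $v\in S^d\subset\R^{d+1}$.

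\medskip\noindent\textbf{Case I: $n\le17$.} Here $d<m\le2d$. Let $\K$ be the normed division algebra of dimension $d$, and fix a linear isometric embedding $\R^m\subset\K^2$. Let
\[
Q(x_1,x_2)=\big(|x_1|^2-|x_2|^2,\ 2x_1\bar x_2\big)\in\R\times\K=\R^{d+1}
\]
be the Hopf map, so that $|Q(x)|=|x|^2$. Put $q_v(\xi)=v\cdot Q(\xi)$ for $\xi\in\R^m$, and $\eps_*=1$.

\medskip\noindent\textbf{Case II: $n\ge18$.} Here $d+1=m$. Put $q_v(\xi)=(v\cdot\xi)^2$ and $\eps_*=\infty$.

\medskip
The loops in Theorem~\ref{main} take values in the family
\[
\mathcal F=\big\{\mu^2(I+\eps q_v):\ \mu>0,\ 0\le\eps<\eps_*,\ v\in S^d\big\}.
\]
For this family the exponent cannot be improved.

\begin{theorem}\label{sharp}
Let $1/d<\theta\le1$, and let $g$ be the layered metric of a $C^\theta$ loop with values in $\mathcal F$. If $\|\cdot\|_g=\|\cdot\|_{g_0}$, then $g$ is isometric to $g_0$.
\end{theorem}

Nevertheless, smooth loops in $\mathcal F$ solve the problem to any finite order.

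\begin{theorem}\label{formal}
For every integer $k\ge2$ there are constants $C,c>0$ and a real-analytic family of real-analytic metrics $\hat g_\eps$, with $\hat g_0=g_0$, such that for all small $\eps\ge0$
\[
\sup_{\alpha\ne0}\left|\frac{\|\alpha\|_{\hat g_\eps}}{\|\alpha\|_{g_0}}-1\right|\le C\eps^{k+1},
\qquad
\vol(\hat g_\eps)\le V_0-c\,\eps^2 .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] The stable norm of a layered metric is determined by a Minkowski integral of ellipsoids (Proposition~\ref{norm}). So the task is to write a ball in $\R^m$ as the integral of a loop of non-round ellipsoids. For $m=2$ a rotating ellipse does this. For $m\ge3$ we average over a $d$-dimensional sphere of ellipsoids, and we traverse that sphere by a space-filling loop.
\item[(ii)] Theorem~\ref{sharp} concerns the family $\mathcal F$ only. We do not determine the best exponent among all metrics.
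\item[(iii)] By Theorem~\ref{formal}, in no $C^\infty$ neighbourhood of $g_0$ is $|\vol(g)-V_0|$ bounded by a constant times a positive power of the error in the stable norm. So even if smooth local rigidity holds for $n\ge4$, it is not H\"older stable in this sense.
\end{enumerate}
\end{remark}

In \S\ref{aux} we compute the stable norm and the volume of a layered metric, and we record the properties of the forms $q_v$. Theorems \ref{main}, \ref{sharp} and \ref{formal} are proved in \S\ref{pmain}, \S\ref{psharp} and \S\ref{pformal}. Appendix~\ref{loops} constructs the loops on the sphere. Appendix~\ref{unique} contains the uniqueness result behind Theorem~\ref{sharp}.

\section{Layered metrics and some auxiliary facts}\label{aux}

We write $\sigma$ for the rotation-invariant probability measure on a unit sphere.

\subsection{The stable norm}

For smooth loops the following formula is due to \cite{MNS26,Ngu26}. We give the calibration argument because we need it for continuous loops.

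\begin{proposition}\label{norm}
Let $g$ be the layered metric of a continuous loop $B_t$, and put
\[
N(\xi)=\int_0^1\sqrt{B_t(\xi)}\,dt .
\]
Then for $\alpha=(\xi,a)\in\R^m\times\R$,
\begin{equation}\label{formula}
\|\alpha\|_g=V_0\sqrt{N(\xi)^2+a^2}.
\end{equation}
For every primitive integer class, $\T^n$ is foliated by minimizing $C^1$ tori in that class. They are of class $C^{1,\theta}$ if the loop is of class $C^\theta$.
\end{proposition}

\begin{proof}
Put $G_t=B_t\oplus1$ and $\Phi_t(\nu)=\sqrt{G_t(\nu)}$. The $g$-area of a hypersurface with Euclidean unit normal $\nu$ is the integral of $\Phi_t(\nu)$ against Euclidean area.

Assume first that $\xi\ne0$. Write $\beta(t)=\sqrt{B_t(\xi)}$, $N=N(\xi)$ and $S=\sqrt{N^2+a^2}$, and define
\[
u(y,t)=\xi\cdot y+\frac aN\int_0^t\beta(\tau)\,d\tau .
\]
Then $du=(\xi,a\beta/N)$ and $\Phi_t(du)=\beta S/N$. Consider the continuous vector field
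\[
Z=\frac{G_t\,du}{\Phi_t(du)}=\Big(\frac{N}{S}\,\frac{B_t\xi}{\beta(t)},\ \frac aS\Big).
\]
By the Cauchy--Schwarz inequality, $|Z\cdot\nu|\le\Phi_t(\nu)$ for every $\nu$. Moreover $Z\cdot\nu=\Phi_t(\nu)$ when $\nu$ is a positive multiple of $du$. The mean $\bar Z$ of $Z$ satisfies
\[
\alpha\cdot\bar Z=\frac{N^2+a^2}{S}=S .
\]

The field $Z$ depends only on $t$, and its last component is constant. Mollifying in $t$ therefore gives smooth divergence-free fields $Z^\delta$, with the same mean, which converge uniformly to $Z$. The forms $\iota_{Z^\delta}dx$ are closed and have $g$-comass at most $1+o(1)$. Their integral over any cycle in the class $\alpha$ is $V_0\,\alpha\cdot\bar Z=V_0S$. Hence $\|\alpha\|_g\ge V_0S$.

Now let $\alpha$ be a primitive integer class. The function
\[
\psi(t)=at-\frac aN\int_0^t\beta(\tau)\,d\tau
\]
is $1$-periodic. So
\[
(y,t)\longmapsto\big(y+\psi(t)\,\xi/|\xi|^2,\ t\big)
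\]
is a $C^1$ diffeomorphism of $\T^n$ isotopic to the identity, and it is $C^{1,\theta}$ if the loop is $C^\theta$. It maps the flat tori $\{\alpha\cdot x=\mathrm{const}\}$ to the level sets of $u$. On such a level set the $g$-area equals the flux of $Z$, which is $V_0S$. This proves \eqref{formula} and the statement on foliations.

If $\xi=0$, use $Z=(0,\operatorname{sign}a)$ and the tori $\{t=\mathrm{const}\}$. Finally, both sides of \eqref{formula} are continuous and homogeneous in $\alpha$, so the formula extends to all real classes.
\end{proof}

In particular,
\begin{equation}\label{criterion}
\|\cdot\|_g=\|\cdot\|_{g_0}\quad\Longleftrightarrow\quad N(\xi)=|\xi|\ \text{ for all }\xi\in\R^m .
\end{equation}

\subsection{The volume}

By \eqref{layered}, $\det g=(\det B_t)^{1/m}$. Therefore
\begin{equation}\label{volume}
\vol(g)=V_0\int_0^1(\det B_t)^{1/(2m)}\,dt .
\end{equation}

\begin{lemma}\label{means}
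For a positive definite form $B$ on $\R^m$,
\[
(\det B)^{1/(2m)}=\Big(\int_{S^{m-1}}B(\xi)^{-m/2}\,d\sigma\Big)^{-1/m}\le\int_{S^{m-1}}\sqrt{B(\xi)}\,d\sigma .
\]
Equality holds only if $B$ is a multiple of $I$.
\end{lemma}

\begin{proof}
The identity is the formula for the volume of the ellipsoid $\{B\le1\}$ in polar coordinates. The inequality compares the power means of orders $-m$ and $1$ of the function $\sqrt B$. It is strict unless this function is constant on the sphere.
\end{proof}

\subsection{The forms $q_v$}

For a unit vector $\xi\in\R^m$, put $\omega(\xi)=Q(\xi)$ in Case I and $\omega(\xi)=\xi$ in Case II. Then $\omega(\xi)\in S^d$, and
\begin{equation}\label{ridge}
q_v(\xi)=v\cdot\omega(\xi)\quad\text{(Case I)},\qquad
q_v(\xi)=\big(v\cdot\omega(\xi)\big)^2\quad\text{(Case II)}.
\end{equation}

\begin{lemma}\label{forms}
\begin{enumerate}
\item[(i)] The map $\omega\colon S^{m-1}\to S^d$ is onto. In particular, no $q_v$ is a multiple of $I$.
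\item[(ii)] For $0\le\eps<\eps_*$ the form $I+\eps q_v$ is positive definite, and
\[
\lambda(\eps):=\int_{S^d}\sqrt{1+\eps q_v(\xi)}\,d\sigma(v)
\]
does not depend on the unit vector $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only Case I needs an argument. Let $v=(b,z)\in\R\times\K$ be a unit vector, and let $M$ be left multiplication by $z$, so that $M^TM=MM^T=|z|^2I$. On $\K^2$ we have
\[
v\cdot Q(x)=b\big(|x_1|^2-|x_2|^2\big)+2\langle x_1,Mx_2\rangle .
\]
The matrix of this form is
\[
\begin{pmatrix}bI&M\\ M^T&-bI\end{pmatrix}.
\]
It has trace zero and its square is the identity. So its eigenspace for the eigenvalue $1$ has dimension $d$. Since $m>d$, this eigenspace contains a unit vector $\xi\in\R^m$. Then $v\cdot Q(\xi)=1$ and $|Q(\xi)|=1$, whence $Q(\xi)=v$.

(ii) This follows from \eqref{ridge} and the rotation invariance of $\sigma$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pmain}

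\subsection{The metrics and their stable norm}

By Lemma~\ref{peano} there is a loop $\gamma\colon\R/\Z\to S^d$ of class $C^{1/d}$ which sends Lebesgue measure to $\sigma$. Let $g_\eps$ be the layered metric of
\begin{equation}\label{loop}
B_t=\lambda(\eps)^{-2}\big(I+\eps q_{\gamma(t)}\big),\qquad 0\le\eps<\eps_* .
\end{equation}
The coefficients of $g_\eps$ are smooth functions of $(\eps,v)$, evaluated at $v=\gamma(t)$. Hence $g_\eps$ is of class $C^{1/d}$ and depends continuously on $\eps$ in that norm. At $\eps=0$ it is the flat metric $g_0$.

For a unit vector $\xi$, Lemma~\ref{forms}(ii) gives
\[
N(\xi)=\frac1{\lambda(\eps)}\int_{S^d}\sqrt{1+\eps q_v(\xi)}\,d\sigma(v)=1 .
\]
Assertions (i) and (ii) now follow from Proposition~\ref{norm}.

\subsection{The volume}

Let $\eps>0$. By Lemma~\ref{forms}(i), no $B_t$ is a multiple of $I$. So \eqref{volume} and Lemma~\ref{means} give
\[
\vol(g_\eps)<V_0\int_{S^{m-1}}N\,d\sigma=V_0 .
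\]

In Case I, the eigenvalues of $I+\eps q_v$ are at most $2$, and by Lemma~\ref{forms}(i) the smallest one is $1-\eps$. Also $\lambda(\eps)\ge1/2$, since the integrand defining it is at least $1$ on a hemisphere. Thus
\[
\vol(g_\eps)\le2V_0\big(2^{m-1}(1-\eps)\big)^{1/(2m)}\longrightarrow0\qquad(\eps\to1).
\]
In Case II, $\det(I+\eps q_v)=1+\eps$, and $\lambda(\eps)\ge c\sqrt\eps$ for some $c>0$. Thus
\[
\vol(g_\eps)\le \frac{V_0\,(1+\eps)^{1/(2m)}}{c\sqrt\eps}\longrightarrow0\qquad(\eps\to\infty).
\]
This proves (iii).

\subsection{Completion of the proof}

Suppose that $\eps>0$ and that the length space $(\T^n,g_\eps)$ is isometric to a flat torus $X$. For a continuous Riemannian metric, volume and area are given by the Hausdorff measures of the length metric. So the isometry preserves the volume. It also induces an isometry of the stable norms which preserves the lattices of integer classes.

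For a flat torus of volume $V$, the integer lattice in $H_{n-1}$ has covolume $V^n\cdot V^{-1}=V^{n-1}$ with respect to the stable norm. By (i), this gives $\vol(X)=V_0$, which contradicts (iii). Hence (iv) holds. \qed

\section{Proof of Theorem~\ref{sharp}}\label{psharp}

We parametrize $\mathcal F$, up to scale, by a vector $w$ in a domain $\W\subset\R^{d+1}$:
\[
\begin{array}{llll}
\text{Case I:}& w=\eps v,& \W=\{|w|<1\},& f(z)=\sqrt{1+z};\\[2pt]
\text{Case II:}& w=\sqrt\eps\,v,& \W=\R^{d+1},& f(z)=\sqrt{1+z^2}.
\end{array}
\]
In Case II the vector $w$ is determined only up to sign. By \eqref{ridge}, the given loop satisfies
\begin{equation}\label{param}
\sqrt{B_t(\xi)}=\mu(t)\,f\big(w(t)\cdot\omega(\xi)\big),\qquad |\xi|=1 .
\end{equation}

We first check that the values of $w$ form a small set.

In Case I, Lemma~\ref{forms}(i) shows that $\mu^2$ and $\mu^2w$ are linear functions of $B_t$. So $\mu$ and $w$ are of class $C^\theta$. Put $E=\{0\}\cup w(\R/\Z)$.

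In Case II, $\mu^2$ is the smallest eigenvalue of $B_t$. So $\mu$ and $w\otimes w$ are of class $C^\theta$. The map $w\mapsto w\otimes w$ is proper, and it is locally bi-Lipschitz away from $0$. Put $E=\{0\}\cup\{\pm w(t):t\in\R/\Z\}$.

In both cases $E$ is a compact subset of $\W$ of Hausdorff dimension at most $1/\theta<d$. Hence $\mathcal H^d(E)=0$.

Consider the signed measure
\[
\eta=\int_0^1\mu(t)\,\delta_{w(t)}\,dt-\delta_0 ,
\]
where in Case II we replace $\delta_{w(t)}$ by $\frac12(\delta_{w(t)}+\delta_{-w(t)})$. It is supported in $E$. By \eqref{criterion}, \eqref{param} and Lemma~\ref{forms}(i),
\[
\int f(w\cdot\omega)\,d\eta(w)=0\qquad\text{for all }\omega\in S^d .
\]
Proposition~\ref{inj} gives $\eta=0$. Since $\mu>0$, it follows that $w(t)=0$ for almost every $t$, hence for every $t$, and that $\int_0^1\mu\,dt=1$.

Therefore $B_t=\mu(t)^2I$ and $g=|dy|^2+\mu(t)^2dt^2$. The map $(y,t)\mapsto\big(y,\int_0^t\mu\big)$ commutes with $\Lambda$ and is an isometry from $g$ to $g_0$. \qed

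\section{Proof of Theorem~\ref{formal}}\label{pformal}

By Lemma~\ref{design} there is a real-analytic loop $\gamma\colon\R/\Z\to S^d$ such that
\[
\int_0^1p(\gamma(t))\,dt=\int_{S^d}p\,d\sigma
\]
for every polynomial $p$ of degree at most $2k$. Let $\hat g_\eps$ be the layered metric of \eqref{loop} with this choice of $\gamma$. It is real-analytic in $(\eps,t)$.

Expand $\sqrt{1+\eps q_v(\xi)}$ in powers of $\eps$ up to order $k$. The coefficients are polynomials in $v$ of degree at most $2k$. The remainder is $O(\eps^{k+1})$, uniformly for unit vectors $v$ and $\xi$. Hence
\[
N(\xi)=|\xi|\big(1+O(\eps^{k+1})\big),
\]
and the first estimate follows from \eqref{formula}.

For the volume, expand the two power means in Lemma~\ref{means}. For $A=I+\eps q_v$ this gives
\[
(\det A)^{1/(2m)}=\int_{S^{m-1}}\sqrt{A(\xi)}\,d\sigma-\frac{m+1}{8}\,\eps^2\operatorname{Var}(q_v)+O(\eps^3),
\]
where $\operatorname{Var}(q_v)$ is the variance of $q_v$ on $S^{m-1}$. By Lemma~\ref{forms}(i) and compactness, this variance has a positive lower bound independent of $v$. Divide by $\lambda(\eps)=1+O(\eps)$ and integrate along the loop. By \eqref{volume}, for some $c_1>0$,
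\[
\frac{\vol(\hat g_\eps)}{V_0}\le\int_{S^{m-1}}N\,d\sigma-c_1\eps^2+O(\eps^3)=1-c_1\eps^2+O(\eps^3).
\]
In the last step we used $k\ge2$. This gives the second estimate. \qed

\appendix

\section{Two kinds of loops on the sphere}\label{loops}

We use the following classical property of Peano curves (see \cite{Mil80}). There is a map $H\colon[0,1]\to[0,1]^d$ of class $C^{1/d}$, with $H(0)=0$, which sends Lebesgue measure to Lebesgue measure.

\begin{lemma}\label{peano}
There is a loop $\gamma\colon\R/\Z\to S^d$ of class $C^{1/d}$ which sends Lebesgue measure to $\sigma$.
\end{lemma}

\begin{proof}
Choose bi-Lipschitz homeomorphisms $F_\pm$ from the cube onto the two closed hemispheres, agreeing on the boundary of the cube. Run through $F_+\circ H$ forwards and backwards, and then through $F_-\circ H$ forwards and backwards, taking time $1/4$ for each passage. Since $F_+(0)=F_-(0)$, this defines a $C^{1/d}$ loop $\gamma_0$.

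The loop $\gamma_0$ sends Lebesgue measure to $\rho\,\sigma$, where $\rho$ is a Borel function with $C^{-1}\le\rho\le C$. Put
\[
s(t)=\int_0^t\frac{d\tau}{\rho(\gamma_0(\tau))}.
\]
Then $s(1)=\int_{S^d}d\sigma=1$, so $s$ is a bi-Lipschitz homeomorphism of $\R/\Z$. The loop $\gamma=\gamma_0\circ s^{-1}$ is of class $C^{1/d}$. For every continuous function $\varphi$,
\[
\int_0^1\varphi(\gamma(s))\,ds=\int_0^1\frac{\varphi(\gamma_0(t))}{\rho(\gamma_0(t))}\,dt=\int_{S^d}\varphi\,d\sigma .\qedhere
\]
\end{proof}

The next lemma is a weighted version of the design curves of Ehler and Gr\"ochenig \cite{EG23}. It is easier than their results because we do not require constant speed.

\begin{lemma}\label{design}
For every $j\ge1$ there is a real-analytic loop $\gamma\colon\R/\Z\to S^d$ such that $\int_0^1p(\gamma(t))\,dt=\int_{S^d}p\,d\sigma$ for all polynomials $p$ of degree at most $j$.
\end{lemma}

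\begin{proof}
Let $\mathcal P$ be the space of restrictions to $S^d$ of polynomials of degree at most $j$ with mean zero. Fix a norm on it. Every nonzero $p\in\mathcal P$ has a positive maximum. By compactness there is $\delta>0$ such that $\max p\ge2\delta$ whenever $\|p\|=1$.

Choose a real-analytic loop $\gamma_0$ so dense in $S^d$ that $\max p\circ\gamma_0\ge\delta$ for all such $p$. The functions $p\circ\gamma_0$ with $\|p\|=1$ are equicontinuous. Hence
\[
\Psi(p)=\int_0^1e^{p(\gamma_0(t))}\,dt\longrightarrow\infty\qquad\text{as }\|p\|\to\infty .
\]
So $\Psi$ has a minimum point $p_0$. The weight $\kappa=e^{p_0\circ\gamma_0}/\Psi(p_0)$ is positive and real-analytic, and it has integral $1$. Since $p_0$ is a critical point, $\int_0^1p(\gamma_0(t))\,\kappa(t)\,dt=0$ for all $p\in\mathcal P$. It remains to reparametrize $\gamma_0$ by $s(t)=\int_0^t\kappa$.
\end{proof}

\section{A uniqueness result for measures}\label{unique}

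Let $\W$ and $f$ be as in \S\ref{psharp}. The proof below uses the duality argument familiar from Runge-type theorems for elliptic equations \cite{Lax56}.

\begin{proposition}\label{inj}
Let $\eta$ be a finite signed measure supported in a compact set $E\subset\W$ with $\mathcal H^d(E)=0$. In Case II, assume that $\eta$ is even. If
\[
\int f(w\cdot\omega)\,d\eta(w)=0\qquad\text{for all }\omega\in S^d,
\]
then $\eta=0$.
\end{proposition}

\begin{proof}
The function $f$ satisfies $(1-z^2)f''-zf'+\frac14f=0$ in Case I, and $(1+z^2)f''+zf'-f=0$ in Case II. So each function $w\mapsto f(w\cdot\omega)$ solves $Lh=0$, where
\begin{align*}
L&=\sum_{i,j}(\delta_{ij}-w_iw_j)\partial_i\partial_j-w\cdot\nabla+\tfrac14&&\text{(Case I)},\\
L&=\sum_{i,j}(\delta_{ij}+w_iw_j)\partial_i\partial_j+w\cdot\nabla-1&&\text{(Case II)}.
\end{align*}
The operator $L$ is elliptic on $\W$, has analytic coefficients, and commutes with $O(d+1)$.

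Choose an open ball $D$ centred at $0$, of radius $R$, with $E\subset D$ and $\overline D\subset\W$. The solutions above are positive on $\overline D$. Conjugating $L$ by one of them removes its zeroth-order term. Hence the Dirichlet problem for $L$ on $D$ is uniquely solvable, and solutions of $Lh=0$ satisfy
\begin{equation}\label{maxp}
\max_{\overline D}|h|\le C\max_{\partial D}|h| .
\end{equation}

\medskip\noindent\emph{Step 1: $\eta$ annihilates every $h\in C^\infty(\overline D)$ with $Lh=0$.}

Let $Y$ be a nonzero spherical harmonic of degree $l$, with $l$ even in Case II. Put
\[
h_Y(w)=\int_{S^d}f(w\cdot\omega)\,Y(\omega)\,d\sigma(\omega).
\]
Then $Lh_Y=0$ and $\int h_Y\,d\eta=0$. By the Funk--Hecke formula, $h_Y(Rv)=\kappa_lY(v)$ for $v\in S^d$, with a constant $\kappa_l$.

The term of degree $l$ in the Taylor series of $h_Y$ at $0$ is
\[
\frac{f^{(l)}(0)}{l!}\int_{S^d}(w\cdot\omega)^l\,Y(\omega)\,d\sigma(\omega).
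\]
Here $f^{(l)}(0)\ne0$, and the integral is a positive multiple of $|w|^lY(w/|w|)$. So $h_Y$ does not vanish identically on $D$, and \eqref{maxp} gives $\kappa_l\ne0$.

In Case I, the boundary values of the functions $h_Y$ therefore span a dense subspace of $C(\partial D)$, and the claim follows from \eqref{maxp}. In Case II, the same argument applies to the even part of $h$. The odd part is annihilated because $\eta$ is even.

\medskip\noindent\emph{Step 2: $\eta$ has a compactly supported potential.}

For $\varphi\in C^\infty(\overline D)$, let $\mathcal G\varphi$ be the solution of $Lh=\varphi$ which vanishes on $\partial D$. Take $p=d+2$. The $W^{2,p}$ estimate \cite[Lemma 9.17]{GT01} and the Sobolev embedding give
\[
\max_{\overline D}|\mathcal G\varphi|\le C\|\varphi\|_{L^p(D)} .
\]
So there is $u\in L^{p'}(D)$ such that $\int\mathcal G\varphi\,d\eta=\int_Du\varphi$ for all $\varphi\in C^\infty(\overline D)$. Extend $u$ by zero to $\W$.

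For $\chi\in C_c^\infty(\W)$, the function $\chi-\mathcal GL\chi$ solves the homogeneous equation on $\overline D$. By Step 1,
\[
\int\chi\,d\eta=\int\mathcal GL\chi\,d\eta=\int_{\W}u\,L\chi .
\]
Thus $L^*u=\eta$ in the sense of distributions on $\W$.

\medskip\noindent\emph{Step 3: conclusion.}

On $\W\setminus E$ we have $L^*u=0$. So $u$ is real-analytic there, by the regularity theorem for elliptic operators with analytic coefficients \cite[Theorem 8.6.1]{Hor83}.

The set $\W\setminus E$ is connected. Indeed, $\mathcal H^d(E)=0$, so the radial projection of $E$ from any point outside $E$ has measure zero in $S^d$. Hence any point of $\W\setminus E$ is joined to the connected set $\W\setminus\overline D$ by a segment which avoids $E$.

Since $u$ vanishes on $\W\setminus\overline D$, it vanishes on $\W\setminus E$, and so almost everywhere. Therefore $\eta=L^*u=0$.
\end{proof}

\end{document}
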